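# High-friction limits of the Vlasov–Navier–Stokes system for Leray solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the light, light-and-fast and fine particle limits of the three-dimensional Vlasov–Navier–Stokes system for finite-energy weak solutions, globally in time. The data may be large and ill-prepared, and the initial fluid velocity need only lie in $L^2$. The limit is a Leray solution of the transport–Navier–Stokes or inhomogeneous Navier–Stokes system. This answers a question of Han-Kwan and Michel. For well-prepared data with a smooth limit, we also obtain the rate $O(\varepsilon)$ throughout the lifespan of that limit.

## 1. Introduction and results

On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ consider

$$
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\varepsilon^{-1}\operatorname{div}_v\big((u-v)f\big)=0,\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=F_f:=\frac{\kappa_\varepsilon}{\varepsilon}\int(v-u)f\,dv,\qquad \operatorname{div}u=0,
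\end{aligned}\tag{1.1}
$$

where $\varepsilon\le\kappa_\varepsilon\le1$. This contains the three regimes of [HM]:

- Fine particles correspond to $\kappa_\varepsilon=1$.
- Light particles correspond to $\kappa_\varepsilon=\varepsilon$.
- Light and fast particles also correspond to $\kappa_\varepsilon=\varepsilon$, after the velocity variable is divided by $\varepsilon^\alpha$, $0<\alpha\le1/2$.

Write $\rho_f=\int f\,dv$ and $j_f=\int vf\,dv$, and let $\mathbb P$ be the Leray projector. A *weak solution* is a distributional solution with $0\le f\in L^\infty_{\rm loc}(L^1\cap L^\infty)$ and $u\in L^\infty L^2\cap L^2_{\rm loc}H^1$ that satisfies

$$
E_\varepsilon(t)+\int_0^t\|\nabla u\|_2^2+\frac{\kappa_\varepsilon}\varepsilon\int_0^t\!\!\iint|v-u|^2f\le E_\varepsilon(0),\qquad E_\varepsilon=\frac12\|u\|_2^2+\frac{\kappa_\varepsilon}2\iint|v|^2f. \tag{1.2}
$$

Such solutions exist globally [BDGM]. We use their weakly continuous representatives. If $\kappa_\varepsilon\to\kappa$, the formal limit is

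$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\quad \partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)-\Delta u+\nabla p=0,\quad\operatorname{div}u=0,\quad \varrho=1+\kappa\rho. \tag{1.3}
$$

### Known results

The reference results for (1.1) are those of Han-Kwan and Michel [HM]. They assume that $u^0_\varepsilon$ is bounded in $H^1\cap B^{2-2/p}_{p,p}$ for some $p>3$, and that $f^0_\varepsilon$ decays in $v$ uniformly in $x$. They prove convergence for short times, and for all times under smallness assumptions.

In the fine regime they need two more conditions, even for short times: $\|f_\varepsilon^0\|_{L^1_vL^\infty_x}$ must be small, and $\iint|v-u^0_\varepsilon|^pf^0_\varepsilon\lesssim\varepsilon^{p-1}$. Their rate in that regime is $\varepsilon^{1/2}$. Their first open problem [HM, §7.4] asks whether Leray solutions of (1.1) converge to Leray solutions of (1.3).

Related works treat an inhomogeneous carrier fluid [SWYZ], gravity in a half-space with small data [E], and the Vlasov–Stokes system [H, HS]. With Fokker–Planck diffusion, see [GJV] and the recent papers [CJ, FLQW, LW], where the problem is two-dimensional or the limit is regular. To my knowledge, the question of [HM] has remained open in all three regimes.

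### New results

We assume that, for some constant $C_0$,

$$
\begin{gathered}
E_\varepsilon(0)\le C_0,\qquad \|f^0_\varepsilon\|_\infty\le e^{C_0/\varepsilon},\\
f_\varepsilon^0(x,v)\le\bar f_\varepsilon\big(v-w_\varepsilon(x)\big),\quad\text{where } \|\bar f_\varepsilon\|_{L^1(\mathbb R^3)}\le C_0,\quad w_\varepsilon\in C^1,\quad \varepsilon\|\nabla w_\varepsilon\|_\infty\le\tfrac18 .
\end{gathered}\tag{H}
$$

The data of [HM] satisfy (H) with $w_\varepsilon=0$. The shift $w_\varepsilon$ also allows nearly monokinetic data.

Under (H) we may pass to a subsequence along which $\kappa_\varepsilon\to\kappa$, $\rho_{f_\varepsilon^0}\rightharpoonup\rho^0$ weakly-$*$ in $L^\infty$, and $u^0_\varepsilon+\kappa_\varepsilon j_{f^0_\varepsilon}\rightharpoonup q^0$ in $L^2$. Let $u^*$ be the unique divergence-free $L^2$ field such that
$$\mathbb P\big((1+\kappa\rho^0)u^*\big)=\mathbb Pq^0 .$$
Let $d$ denote the bounded-Lipschitz distance between finite measures.

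**Theorem 1.** *Let $(f_\varepsilon,u_\varepsilon)$ be any weak solutions of (1.1) with such data.*

*(a) There are a subsequence and a global weak solution of (1.3) with data $(\rho^0,u^*)$, with $\rho\in L^\infty$ and $u\in L^\infty L^2\cap L^2_{\rm loc}H^1$, such that for every $T<\infty$*
$$
\|u_\varepsilon-u\|_{L^2((0,T)\times\mathbb T^3)}+\sup_{[0,T]}d(\rho_{f_\varepsilon},\rho)+\int_0^Td\big(f_\varepsilon,\rho\otimes\delta_{v=u}\big)\,dt\longrightarrow0 .
$$

*(b) Assume also that $u^0_\varepsilon\to u^0$ in $L^2$, that $\kappa_\varepsilon|v|^2$ is uniformly integrable with respect to $f^0_\varepsilon$, and that one of the following holds:*

- *(i) $\kappa=0$;*
- *(ii) $\rho_{f^0_\varepsilon}$ and $j_{f_\varepsilon^0}$ converge in $L^1$;*
- *(iii) $\iint|v-u^0_\varepsilon|^2f_\varepsilon^0\to0$.*

*Then the limit is a Leray solution:*
$$
\frac12\int\varrho|u|^2(t)+\int_0^t\|\nabla u\|_2^2\le\frac12\int(1+\kappa\rho^0)|u^*|^2\qquad(t\ge0). \tag{1.4}
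$$
*Moreover, $u_\varepsilon(t)\to u(t)$ in $L^2$ at every $t>0$ at which (1.4) is an equality.*

Both parts apply to any fixed divergence-free $u^0\in L^2$ and any fixed $0\le f^0\in L^\infty\cap L^1_vL^\infty_x$ with finite second moment. They also apply to the data in the main theorems of [HM]. In case (b), the whole family converges on any time interval on which the Leray solution is unique.

**Theorem 2.** *Assume (H). Let $(\rho,u)$ solve (1.3) on $[0,T]$, with $\rho\in L^\infty$ and $u\in C^2([0,T]\times\mathbb T^3)$. Set*
$$\mathcal H=\frac12\|u_\varepsilon-u\|_2^2+\frac{\kappa_\varepsilon}2\iint|v-u|^2f_\varepsilon .$$
*For small $\varepsilon$, every weak solution satisfies*
$$
\sup_{[0,T]}\mathcal H+\int_0^T\|\nabla(u_\varepsilon-u)\|_2^2\le C\Big(\mathcal H(0)+\|\kappa_\varepsilon\rho_{f^0_\varepsilon}-\kappa\rho(0)\|_{H^{-1}}^2+\varepsilon^2\Big).
$$

For example, take $\kappa_\varepsilon=1$, $u_\varepsilon^0=u(0)$ and $f^0_\varepsilon=\rho(0)\,\varepsilon^{-3}\chi((v-u(0))/\varepsilon)$, with $\chi$ a mollifier. Then $\|u_\varepsilon-u\|_{L^\infty L^2}=O(\varepsilon)$, with no restriction on $T$ or on the size of the data.

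### Method

The proof in [HM] rests on an $L^\infty$ bound for $\rho_f$, obtained from smallness of $\nabla u$ in $L^1_tL^\infty_x$. We show instead that the energy inequality bounds the density once a mass $O(\varepsilon)$ of particles is removed (§2). For fine particles this is borderline, because the removed particles could still exert a force of order one. In §3 we prove that this force tends weakly to zero.

Several tools are borrowed.

- Maximal functions along trajectories come from Crippa and De Lellis [CD].
- The Riccati equation in §2 is familiar from the physics of caustics [FFS].
- Random grids come from [NTV], and Lemma 5 is in the spirit of dimension estimates for constrained martingales [ASW].
- The compactness argument in §4.1 follows Lions [L].
- The relative energy in §5 refines that of [GJV, HM].

## 2. Bounded density outside a mass $O(\varepsilon)$

Fix $\varepsilon$ and a divergence-free $u\in L^2(0,T;H^1)$. Call a solution $f\ge0$ of the Vlasov equation *admissible* if $f\in L^\infty$ and $(1+|v|^2)f\in L^\infty_tL^1$. Then $\rho_f\in L^\infty_tL^{5/3}$, so $|u|^2f$ is integrable. We use two standard facts.

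First, admissible solutions are unique. Indeed, $|f_1-f_2|$ is a solution by the commutator lemma [DL], and a cutoff in $v$ shows that its mass is conserved. By approximation, $\|f(t)\|_\infty\le e^{3t/\varepsilon}\|f^0\|_\infty$.

Second, by the superposition principle [AGS, Theorem 8.2.1], $f(t)$ is the law of $(X(t),V(t))$ under a finite measure carried by absolutely continuous solutions of
$$\dot X=V,\qquad\varepsilon\dot V=u(t,X)-V .$$

**Proposition 3.** *Let $f$ be admissible, with $f^0(x,v)\le\bar f(v-w(x))$, $w\in C^1$ and $\varepsilon\|\nabla w\|_\infty\le1/8$. Let $\bar u$ be a field with $\varepsilon T\|\nabla\bar u\|_\infty^2\le1/256$, for instance $\bar u=0$. Then $f=g+b$, where $g,b\ge0$ are admissible solutions and*
$$
\rho_g\le e^3\|\bar f\|_1,\qquad \iint b(t)\le C\varepsilon\|\bar f\|_1\int_0^T\|\nabla(u-\bar u)\|_2^2 .
$$
*The constant $C$ is absolute.*

**Proof.** *Step 1: an ODE estimate.* Suppose that
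$$|\varepsilon\ddot y+\dot y|\le a(t)|y|,\qquad\varepsilon\int a^2\le\tfrac1{16},\qquad y(0)\ne0,\qquad\varepsilon|\dot y(0)|\le\tfrac18|y(0)| .$$
The ratio $\beta=|\dot y|/|y|$ satisfies $\varepsilon\dot\beta\le-\beta+a+\varepsilon\beta^2$. As long as $\varepsilon\beta\le1/2$, this gives
$$
\beta(t)\le\bar\beta(t):=\frac{e^{-t/2\varepsilon}}{8\varepsilon}+\frac1\varepsilon\int_0^te^{-(t-s)/2\varepsilon}a(s)\,ds .
$$
By the Cauchy–Schwarz and Young inequalities,
$$\varepsilon\bar\beta\le\tfrac38,\qquad\varepsilon\int\bar\beta^2\le\tfrac{25}{64}.\tag{2.1}$$
By continuity, $\beta\le\bar\beta$ throughout, and $y$ never vanishes.

*Step 2: smooth fields.* Let $\mathcal M$ be the maximal operator. Put $m_1=C\mathcal M|\nabla(u-\bar u)|$ and $m=\|\nabla\bar u\|_\infty+m_1$. For a suitable $C$,
$$
|\nabla u|\le m,\qquad|u(t,x)-u(t,x')|\le\big(m(t,x)+m(t,x')\big)|x-x'| . \tag{2.2}
$$
Also $\|m_1\|_2\le C\|\nabla(u-\bar u)\|_2$.

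Fix $\zeta\in\mathbb R^3$. Let $X_t(x)$ be the trajectory issued from $(x,w(x)+\zeta)$, and set
$$G_t=\Big\{x:\ \varepsilon\int_0^tm^2(s,X_s(x))\,ds\le\tfrac1{64}\Big\}.$$
By (2.2), Step 1 applies on $[0,t]$ to the difference of any two distinct lifted trajectories issued from $G_t$. Hence $X_t:G_t\to\mathbb T^3$ is injective.

For $x\in G_t$, the matrix $J=D_xX$ solves $\varepsilon\ddot J+\dot J=\nabla u\,J$. Apply Step 1 to $Je$ for each $e\ne0$. It shows that $J$ is invertible and that $B=\dot JJ^{-1}$ has operator norm at most $\bar\beta$. Now $\varepsilon(\dot B+B^2)+B=\nabla u$, which is trace-free. Therefore (2.1) gives
$$
|\log\det J(t)|=\Big|\varepsilon[\operatorname{tr}B]_0^t+\varepsilon\int_0^t\operatorname{tr}B^2\Big|\le3\Big(\frac38+\frac18+\frac{25}{64}\Big)<3 .
$$
Together with injectivity, this yields
$$(X_t)_\#(1_{G_t}dx)\le e^3dx .\tag{2.3}$$

If $x\notin G_T$, then $\varepsilon\int_0^T1_{G_s}(x)\,m^2(s,X_s(x))\,ds=1/64$. The same integral with $m_1$ in place of $m$ is therefore at least $1/256$. Integrating in $x$ and using (2.3),
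$$|\mathbb T^3\setminus G_T|\le256\,e^3\varepsilon\|m_1\|^2_{L^2_{t,x}} .$$
Let $g$ have as datum the restriction of $f^0$ to $\{x\in G_T\}$, where $\zeta=v-w(x)$, and let $b=f-g$. Integrating the last two bounds against $\bar f(\zeta)\,d\zeta$ proves the proposition for smooth fields.

*Step 3: approximation.* Mollify $u$ and $\bar u$ in space and time, and let $f^n=g^n+b^n$ be the resulting solutions with datum $f^0$. They are uniformly bounded. So are their second moments $M_2$, since
$$\dot M_2\le2\varepsilon^{-1}\|u^n\|_5\|j_{f^n}\|_{5/4}\le C_\varepsilon\|u^n\|_5M_2^{4/5}.$$
Weak-$*$ limits $g,b$ are thus admissible solutions that obey the stated bounds. By uniqueness, $g+b=f$. ∎

## 3. The exceptional particles exert no force in the limit

Fix an integer $T$, assume (H), and apply Proposition 3 with $\bar u=0$. In this section we drop the index $\varepsilon$ from $f$ and $u$. Constants may depend on $T$ and $C_0$. From (1.2) and interpolation,

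$$
\rho_g\le C,\quad\iint b\le C\varepsilon,\quad\|F_g\|_{L^2_{t,x}}\le C\varepsilon^{-1/2},\quad\|F_b\|_{L^2_tL^1_x}\le C\sqrt{\kappa_\varepsilon},\quad\|u\cdot\nabla u\|_{L^{5/4}_{t,x}}\le C. \tag{3.1}
$$

**Proposition 4.** *For every smooth field $\phi$, we have $\int_0^T\!\int F_b\cdot\phi\to0$.*

For $\kappa=0$ this follows at once from (3.1). The general proof has three ingredients.

- If particles cluster strongly at small scales, their mean drag is small at some scale (Lemma 5).
- If they do not, their velocity can be read from a coarse average of $u$ (Lemma 6).
- In a very dense cluster, most particles have nearly the same rescaled velocity (Lemma 7).

A stopping-time argument combines them.

### 3.1 Reduction

Multiply the superposition measure of $b$ by $\kappa_\varepsilon/\varepsilon$. Along its paths put
$$h=V-u(t,X),\qquad\xi=\sqrt\varepsilon\,V,\qquad\text{so that}\qquad\sqrt\varepsilon\,\dot X=\xi,\quad\sqrt\varepsilon\,\dot\xi=-h .$$
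By (1.2) and (3.1), the integral of $\int_0^T(1+|h|^2+|\xi|^2)\,dt$ against this measure is bounded.

Let $\mu$ be its restriction to the paths with $\int_0^T(|h|^2+|\xi|^2)\,dt\le\varepsilon^{-1/10}$. The discarded paths have mass $O(\varepsilon^{1/10})$, so their force $F_d$ tends to $0$ in $L^1_{t,x}$. On the retained paths,
$$\sup|\xi|^2\le\int_0^T\big(|\xi|^2+2\varepsilon^{-1/2}|\xi||h|\big)\le C\varepsilon^{-3/5}.$$
Thus
$$
|V|\le C\varepsilon^{-4/5},\qquad|\xi(t)-\xi(s)|\le\varepsilon^{-11/20}|t-s|^{1/2}. \tag{3.2}
$$

Set $\nu=dt\otimes\mu$ and $Z=(t,X(t))$. Then $\int(1+|h|^2+|\xi|^2)\,d\nu\le C$, and
$$
\partial_tu-\Delta u+\nabla p=Z_\#(h\nu)+R,\qquad R=F_g+F_d-u\cdot\nabla u. \tag{3.3}
$$

We shall prove that
$$
\int h\cdot\Gamma(Z,\xi)\,d\nu\to0\quad\text{for every bounded Lipschitz }\Gamma\text{ with }\Gamma(\cdot,0)=0. \tag{$\star$}
$$

This implies Proposition 4. Indeed, let $\beta(\xi)=\xi\chi(\xi/\delta)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Along paths,
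$$
\sqrt\varepsilon\,\frac d{dt}\big(\beta(\xi)\cdot\phi(Z)\big)=-h\cdot D\beta^{\mathsf T}\phi+\beta\cdot\big(\sqrt\varepsilon\,\partial_t\phi+\xi\cdot\nabla\phi\big).
$$
Hence $|\int h\cdot D\beta^{\mathsf T}\phi\,d\nu|\le C(\delta\sqrt\varepsilon+\delta^2)$. Apply $(\star)$ to $\Gamma=\phi-D\beta^{\mathsf T}\phi$, and then let $\delta\to0$.

### 3.2 Scales and cells

Let $M\ge32$ be an absolute multiple of $4$, fixed in Lemma 5. Put $\ell_k=M^{-k}$, and let $k_0$ be the least $k$ with $\ell_k\le\varepsilon^{9/10}$. We only use $k\ge k_0$. By (3.2), for small $\varepsilon$:

$$
\text{in a time }\ell_k^2,\ X\text{ moves by at most }\ell_{k+1}\text{ and }\xi\text{ changes by at most }\varepsilon^{7/20}. \tag{3.4}
$$

Let $\mu_t$ be the law of $X(t)$ under $\mu$. Define
$$\theta_k(t,x)=\ell_k^{-1}\mu_t\big(B(x,3\ell_k)\big),\qquad P_k=\sum_{j\ge k}\theta_j .$$
These are evaluated at $Z$ unless stated otherwise.

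By (H), (3.2) and the bound on $\|f\|_\infty$, the density of $\mu_t$ is at most $e^{C/\varepsilon}$. So $\theta_k\le e^{C/\varepsilon}\ell_k^2$. Consequently, for some integer $N$ with $1/\varepsilon\le N\le C/\varepsilon$,
$$
\theta_{k+1}\le M\theta_k,\qquad\theta_{k_0}\le C\varepsilon^{-9/10},\qquad P_N\le1. \tag{3.5}
$$

Choose $y\in\mathbb T^3$ uniformly at random. The *cells* of generation $k$ are the sets $Q=I\times K$ with
$$I=\ell_k^2[i,i+1)\subset[0,T),\qquad K=y+\ell_k\big(\mathbf i+[0,1)^3\big),\qquad i\in\mathbb Z,\ \mathbf i\in\mathbb Z^3 .$$
Let $Q_k$ be the cell of generation $k$ that contains $Z$. For fixed $y$, write $\nu(Q)=\nu\{Z\in Q\}$ and let $H_Q$ be the mean of $h$ on $\{Z\in Q\}$. Then $H_k:=H_{Q_k}$ is a martingale.

We also write $\nu$ for $\nu\otimes dy$. We say that $Y_\varepsilon\to0$ *in measure* if $\nu\{|Y_\varepsilon|>\eta\}\to0$ for every $\eta>0$.

### 3.3 Three lemmas

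**Lemma 5.** *Fix $\delta>0$. Let $\tau\ge k_0$ be a finite random index with $\theta_\tau\le C\varepsilon^{-9/10}$. Then*
$$\varepsilon P_\tau\,1_{\{|H_k|>\delta\text{ for all }k\ge\tau\}}\to0\quad\text{in measure}.$$

**Proof.** Fix $\eta>0$. Choose $c>0$, independent of $\varepsilon$, with $cN\le\eta/(2\varepsilon)$.

*Step 1: many scales contribute.* Call $k$ *growing* at a point if $\theta_{k+1}\ge\max(c,\theta_k/2)$ there. Only finitely many indices are growing.

Put $\vartheta_k=\max(c,\theta_k)$. We always have $\vartheta_{k+1}\le M\vartheta_k$. At a non-growing index we have $\vartheta_{k+1}\le\max(c,\vartheta_k/2)$. Fix an integer $J$. If fewer than $J$ indices $k\ge\tau$ are growing, then for small $\varepsilon$
$$P_\tau\le cN+2JM^J\vartheta_\tau+1<\eta/\varepsilon .$$
So on $\{\varepsilon P_\tau>\eta\}$ there are at least $J$ growing indices, and the last $J$ of them are all at least $\tau$. These $J$ indices do not depend on $y$.

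Call $k$ *centred* if $X(t)$ is at distance at least $\ell_k/4$ from the boundary of its cube. This is a condition on the $(k+1)$st base-$M$ digits of $X(t)-y$. For fixed $Z$, these events are independent and have probability $1/8$. By Chebyshev's inequality, at least $J/16$ of the last $J$ growing indices are centred, except on a set of measure $C/J$.

Now fix $y$. Call a cell $Q$ of generation $k$ *active* if $|H_Q|>\delta$ and $Q$ contains a point $(t_0,x_0)$ at which $k$ is growing and centred. Let $\mathcal S$ be the finite family of active cells with fewer than $J$ active strict ancestors. We claim that, uniformly in $y$,
$$
\Sigma:=\sum_{Q\in\mathcal S}\nu(Q)\le C(\eta,\delta)+o(1), \tag{3.6}
$$
where the constant does not depend on $J$. Granting this, the points lying in at least $J/16$ active cells have measure at most $16\Sigma/J$. Letting $\varepsilon\to0$ and then $J\to\infty$ proves the lemma.

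*Step 2: a solenoidal test function for each active cell.* Take $\chi\in C_c^\infty(B_{1/4})$ equal to $1$ on $B_{1/8}$, and set
$$\langle x\rangle^2=(4/M)^2+|x|^2,\qquad\Psi=\chi\langle x\rangle^{1/2},\qquad\Phi=(\Delta\Psi)\,\mathrm{Id}-\nabla^2\Psi .$$
The columns of $\Phi$ are divergence-free. On $B_{1/8}$ its eigenvalues are $\langle x\rangle^{-3/2}$ and $\langle x\rangle^{-3/2}\big(1-\frac34|x|^2/\langle x\rangle^2\big)$. Hence, with $c_1,C_1$ independent of $M$,
$$\Phi\ge\big(c_1M^{3/2}1_{B_{4/M}}-C_11_{B_{1/4}}\big)\mathrm{Id}.$$
Fix $M$ so that $c_1M^{1/2}/2-C_1\ge1$.

Let $Q=I\times K$ be active, and evaluate $\theta_k,\theta_{k+1}$ at $(t_0,x_0)$. By (3.4), for all $t\in I$,
$$\mu_t\big(B(x_0,4\ell_{k+1})\big)\ge\ell_{k+1}\theta_{k+1}\ge\frac{\ell_k\theta_k}{2M},\qquad\mu_t(K)\le\ell_k\theta_k .$$
Since $B(x_0,\ell_k/4)\subset K$, it follows that
$$\int\Phi\Big(\frac{x-x_0}{\ell_k}\Big)d\mu_t\ge\ell_k\theta_k\,\mathrm{Id}.$$
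Let $\omega_I\ge0$ be a fixed smooth bump rescaled to $I$, with mean $1$ on $I$. Put $e=H_Q/|H_Q|$ and $\psi_Q=\omega_I(t)\Phi((x-x_0)/\ell_k)e$. Then
$$
\int H_Q\cdot\psi_Q(Z)\,d\nu\ge\delta\,\nu(Q),\qquad\nu(Q)\ge c\,\ell_k^3/M. \tag{3.7}
$$

*Step 3: summation.* Let $\lambda$ be $\nu$ or Lebesgue measure, and let $G\in L^2(\lambda)$ have cell means $G_Q$. For $Q\in\mathcal S$ of generation $k$, let $a_Q$ be supported in $Q$ and oscillate by at most $\alpha_QM^{-i}$ on each subcell of generation $k+i$, $i\ge0$. Then
$$
\sum_{\mathcal S}\Big|\int a_Q\cdot(G-G_Q)\,d\lambda\Big|\le C\|G\|_{L^2(\lambda)}\Big(\sum_{\mathcal S}\alpha_Q^2\lambda(Q)\Big)^{1/2}. \tag{3.8}
$$
Indeed, let $D_j=G_{j+1}-G_j$ be the martingale differences of $G$. Each $D_j$ has mean zero on cells of generation $j$. So the term indexed by $Q$ is at most $\alpha_Q\sum_iM^{-i}\int_Q|D_{k+i}|\,d\lambda$. Now use Cauchy–Schwarz and $\sum_j\|D_j\|_2^2\le\|G\|_2^2$.

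By (3.7), and (3.8) with $G=h$,
$$\delta\Sigma\le C\sqrt\Sigma+\sum_{\mathcal S}\int h\cdot\psi_Q(Z)\,d\nu .$$
Write $\psi_Q=\omega_I(\Delta-\nabla\operatorname{div})(\Psi_Qe)$, where $\Psi_Q=\ell_k^2\Psi((x-x_0)/\ell_k)$. Testing (3.3) with $\psi_Q$ and using $\operatorname{div}u=0$ gives
$$
\int h\cdot\psi_Q(Z)\,d\nu=\iint\nabla u:A_Q-\iint R\cdot\psi_Q,\qquad A_Q=\nabla\big(\psi_Q+\omega_I'\Psi_Qe\big).
$$
The matrix $A_Q$ has mean zero. Apply (3.8) with Lebesgue measure, $G=\nabla u$ and $\alpha_Q=C/\ell_k$. Since $|Q|=\ell_k^5$, (3.7) gives
$$\sum_{\mathcal S}\Big|\iint\nabla u:A_Q\Big|\le C\Big(\sum_{\mathcal S}\ell_k^3\Big)^{1/2}\le C_\eta\sqrt\Sigma .$$

By (3.7) again, the cells of generation $k$ in $\mathcal S$ cover a volume at most $C_\eta\ell_k^2$. Each point lies in at most $J$ cells of $\mathcal S$. So (3.1) gives
$$
\sum_{\mathcal S}\iint_Q|R|\le J\|F_d\|_1+C_\eta\sum_{k\ge k_0}\big(\varepsilon^{-1/2}\ell_k+\ell_k^{2/5}\big)\to0 .
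$$
Thus $\delta\Sigma\le C_\eta\sqrt\Sigma+o(1)$, which proves (3.6). ∎

Let $\varphi_k$ be a fixed even mollifier rescaled to have support in $B_{\ell_k}$, and put $u_k=\varphi_k*\varphi_k*u$.

**Lemma 6.**

*(a) There is $W$ with $\|W\|_{L^2(\nu)}\le C$ such that $|u(Z)-u_k(Z)|\le WP_k^{1/2}$ for all $k\ge k_0$.*

*(b) We have $\sqrt\varepsilon\,\|u_{k_0}(Z)\|_{L^2(\nu)}\to0$.*

*(c) Let $k_0\le j\le C/\varepsilon$, and let $z$ be the centre of $Q_{j+k_0}$. Then*
$$\int_{\{\theta_j\le\Theta\}}|u_j(Z)-u_j(z)|\,d\nu\le C_\Theta .$$

**Proof.** (a) Put $e_k=(\varphi_{k+1}-\varphi_k)*u$. By Plancherel's theorem, $\sum_k\ell_k^{-2}\|e_k\|_2^2\le C\|\nabla u\|_2^2$. Since $u_{k+1}-u_k=(\varphi_{k+1}+\varphi_k)*e_k$,
$$
\int\frac{|u_{k+1}-u_k|^2}{\theta_k}\,d\mu_t\le\frac C{\ell_k^2}\int|e_k(x')|^2\int_{B(x',\ell_k)}\frac{d\mu_t(x)}{\mu_t(B(x,3\ell_k))}\,dx'\le\frac C{\ell_k^2}\|e_k\|_2^2 .
$$
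Take $W^2=\sum_{k\ge k_0}|u_{k+1}-u_k|^2(Z)/\theta_k$. The law of $Z$ is absolutely continuous, so $u_k(Z)\to u(Z)$ almost everywhere. Cauchy–Schwarz gives (a).

(b) Use $\|u_{k_0}(t)\|_\infty\le C\ell_{k_0}^{-1/2}\|u(t)\|_6\le C\varepsilon^{-9/20}\|u(t)\|_{H^1}$.

(c) Put $\ell=\ell_j$, $r=\ell_{j+k_0}\le\varepsilon^{9/10}\ell$ and $\tilde u=\varphi_j*u$. Moving first in space and then in time,
$$
|u_j(Z)-u_j(z)|\le C\ell^{-3}\!\int_{B(X,2\ell)}\!a(t,x)\,dx,\qquad a=r|\nabla\tilde u|+\int_{|s-t|\le r^2}|\partial_t\tilde u(s)|\,ds ,
$$
where $s$ is restricted to $[0,T]$. Here
$$\partial_t\tilde u=\Delta\tilde u+\mathbb P\varphi_j*(F_f-u\cdot\nabla u).$$
We have $\|\Delta\tilde u\|_{L^2_{t,x}}\le C/\ell$ and $\|F_f-u\cdot\nabla u\|_{L^1_{t,x}}\le C\varepsilon^{-1/2}$. The kernel of $\mathbb P\varphi_j*$ is $O((\ell+|x|)^{-3})$, so its $L^1$ norm is at most $C\log(1/\ell)\le C/\varepsilon$. Hence $a\le a_1+a_2$, with
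$$\|a_1\|_{L^1_{t,x}}\le Cr^2\varepsilon^{-3/2}\le C\ell^2,\qquad\|a_2\|_{L^2_{t,x}}^2\le C\ell^2 .$$
The restriction of $\mu_t$ to $\{\theta_j\le\Theta\}$ gives mass at most $C\Theta\ell$ to every ball of radius $2\ell$. By Jensen's inequality and Fubini's theorem, for $q=1,2$,
$$\int_{\{\theta_j\le\Theta\}}\Big(\ell^{-3}\!\int_{B(X,2\ell)}a_q\Big)^qd\nu\le C\Theta\ell^{-2}\|a_q\|_q^q\le C\Theta .\qquad∎$$

**Lemma 7.** *For $a>0$ let*
$$\Xi=\sup_{r>0}\frac1r\,\mu\Big\{\text{paths }(\tilde X,\tilde\xi):\ \operatorname{dist}(\tilde X(t),X(t))\le r,\ |\tilde\xi(t)-\xi(t)|\ge a\Big\}.$$
*Then $\nu\{\Xi>\Lambda\}\le C_a/\Lambda$ for all $\Lambda>0$.*

**Proof.** Use the time $s=t/\sqrt\varepsilon\in[0,S]$, where $S=T/\sqrt\varepsilon$. For two paths, let $Y$ be a lift of $X-\tilde X$. Then $Y'=\xi-\tilde\xi$ and $Y''=\tilde h-h$.

Let $\mathcal T_i=\{s:Y_i(s)\in\mathbb Z,\ |Y_i'(s)|\ge a/4\}$. Between two points of $\mathcal T_i$, either $Y_i$ changes by a nonzero integer or $Y_i'$ vanishes. Therefore the measure
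$$\pi=\delta_0+\delta_S+\frac4a|Y''|\,ds+\sum_{i=1}^3\sum_{s\in\mathcal T_i}\delta_s$$
has mass at most $C_a\big(1+\int_0^S(|Y'|+|Y''|)\,ds\big)$. The integral of this mass over both paths is at most $C_aS$.

Suppose that $\operatorname{dist}(Y(s),\mathbb Z^3)\le r$ and $|Y'(s)|\ge a$. Pick $i$ with $|Y_i'(s)|\ge a/2$, and let $I=[s-4r/a,s+4r/a]$. Then $\pi(I)\ge1$. This is clear if $I$ contains $0$ or $S$, or if $\int_I|Y''|\ge a/4$. Otherwise $|Y_i'|\ge a/4$ on $I$, so $Y_i$ takes an integer value in $I$.

Thus, for a fixed first path, $\Xi$ is at most $8/a$ times the maximal function in $s$ of $\int\pi\,d\mu$, where the integral is over the second path. Apply the weak $(1,1)$ inequality, integrate over the first path, and use $dt=\sqrt\varepsilon\,ds$. ∎

### 3.4 Proof of $(\star)$

Put $G=\Gamma(Z,\xi)$. Fix $a,\Theta,\delta>0$ and an integer $n\ge1$.

*Stopping at high density.* For a cell $Q=I\times K$ of generation $k$ with spatial centre $x_Q$, let $\hat Q=I\times B(x_Q,5\ell_k)$. Define the stopping time
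$$\sigma=\inf\{k\ge k_0:\ \nu(\hat Q_k)>\Theta\ell_k^3\}.$$
By (3.4),
$$\theta_k\le\Theta\qquad\text{for }k_0\le k<\sigma. \tag{3.9}$$

On $\{\sigma<\infty\}$, let $\hat G$ be the mean of $G$ over $\hat Q_\sigma$. At time $t$, every path that visits $\hat Q_\sigma$ lies within $7\ell_\sigma$ of $X(t)$. Those with $|\tilde\xi(t)-\xi(t)|\ge a$ therefore carry a fraction at most $7\Xi/\Theta$ of $\nu(\hat Q_\sigma)$. By (3.4),
$$|\hat G-G|\le Ca+C\min(1,\Xi/\Theta)+o(1).$$
Lemma 7 then gives
$$
\|(\hat G-G)1_{\sigma<\infty}\|_{L^2(\nu)}\le Ca+C_a\Theta^{-1/2}+o(1). \tag{3.10}
$$

*Predictions of $G$.* Let $D=\lceil N/n\rceil$. For $0\le i\le n$, put
$$j_i=k_0+iD,\qquad\tau_i=\min(j_i+k_0,\sigma),$$
and let $z_i$ be the centre of $Q_{\tau_i}$. Set $\gamma_{-1}=0$ and
$$
\gamma_i=\begin{cases}\hat G&\text{if }\tau_i=\sigma,\\ \Gamma\big(z_i,\sqrt\varepsilon\,u_{j_i}(z_i)\big)&\text{if }\tau_i<\sigma.\end{cases}
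$$
Each $\gamma_i$ is bounded and is determined by $y$ and $Q_{\tau_i}$.

Let $T_i=\inf\{k\ge\tau_i:|H_k|\le\delta\}$. These stopping times are nondecreasing in $i$. Let $\iota$ be the largest $i\le n$ with $T_i<\infty$, and let $\iota=-1$ if there is none. Then
$$\gamma_\iota=\sum_{i=0}^n(\gamma_i-\gamma_{i-1})1_{T_i<\infty}.$$
The function $(\gamma_i-\gamma_{i-1})1_{T_i=k}$ is determined by $y$ and $Q_k$. When we integrate it against $h$, we may therefore replace $h$ by $H_k$. This gives
$$
\Big|\int h\cdot\gamma_\iota\,d\nu\Big|\le Cn\delta. \tag{3.11}
$$

*The last prediction is accurate.* By (3.5) and (3.9), $\theta_{\tau_i}\le\max(\theta_{k_0},M\Theta)$, so Lemma 5 applies to each $\tau_i$. On $\{\iota<n\}$ we have $T_{\iota+1}=\infty$, and hence $\varepsilon P_{\tau_{\iota+1}}\to0$ in measure there. Recall that $\xi=\sqrt\varepsilon\,(h+u(Z))$. There are three cases, in which $o(1)$ means convergence in measure.

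1. Suppose $\iota\ge0$ and $\tau_\iota=\sigma$. Then $\gamma_\iota=\hat G$, and (3.10) applies.

2. Suppose $\iota=-1$. By (3.9), $\varepsilon P_{k_0}\le\varepsilon\Theta k_0+\varepsilon P_{\tau_0}=o(1)$. By Lemma 6(a,b), $\xi=o(1)$. Since $\Gamma(\cdot,0)=0$, we get $G-\gamma_\iota=o(1)$.

3. Suppose $\iota\ge0$ and $\tau_\iota<\sigma$. If $\iota<n$, then $P_{j_\iota}\le\Theta(D+k_0)+P_{\tau_{\iota+1}}$ by (3.9). If $\iota=n$, then $P_{j_\iota}\le1$. In both cases $\varepsilon P_{j_\iota}\le C\Theta/n+o(1)$, and $\theta_{j_\iota}\le\Theta$. By Lemma 6(a,c), $|G-\gamma_\iota|\le CW(\Theta/n)^{1/2}+o(1)$.

The functions $G$ and $\gamma_\iota$ are bounded, and $\|h\|_{L^2(\nu)}\le C$. Together with (3.11), this gives
$$
\limsup_{\varepsilon\to0}\Big|\int h\cdot G\,d\nu\Big|\le Ca+C_a\Theta^{-1/2}+C(\Theta/n)^{1/2}+Cn\delta .
$$
Let $\delta\to0$, then $n\to\infty$, then $\Theta\to\infty$, and finally $a\to0$. This proves $(\star)$ and Proposition 4. ∎

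## 4. Proof of Theorem 1

By diagonal extraction it suffices to work on $[0,T]$ with $T$ an integer. Write $f_\varepsilon=g+b$ as in §3.

### 4.1 Convergence

The moments of $g$ satisfy
$$
\begin{gathered}
\partial_t\rho_g+\operatorname{div}j_g=0,\qquad\varepsilon\Big(\partial_tj_g+\operatorname{div}\!\int v\otimes v\,g\,dv\Big)=\rho_gu_\varepsilon-j_g,\\
\frac\varepsilon2\frac d{dt}\iint|v|^2g=\iint v\cdot(u_\varepsilon-v)g .
\end{gathered}\tag{4.1}
$$
The last identity and $\varepsilon\le\kappa_\varepsilon$ give
$$\int_0^T\!\!\iint|v|^2g\le\varepsilon\iint|v|^2f^0_\varepsilon+\int_0^T\!\!\int\rho_g|u_\varepsilon|^2\le C .$$
So $j_g$ is bounded in $L^2_{t,x}$, and the second identity shows that $j_g-\rho_gu_\varepsilon\rightharpoonup0$ there.

Put $\varrho_\varepsilon=1+\kappa_\varepsilon\rho_g$ and $q_\varepsilon=u_\varepsilon+\kappa_\varepsilon j_g$. Then $q_\varepsilon$ is bounded in $L^\infty L^2$, and
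$$
\partial_tq_\varepsilon+\operatorname{div}\Big(u_\varepsilon\otimes u_\varepsilon+\kappa_\varepsilon\!\int v\otimes v\,g\,dv\Big)-\Delta u_\varepsilon+\nabla p=F_b. \tag{4.2}
$$
By (1.2), $q_\varepsilon-\varrho_\varepsilon u_\varepsilon\to0$ in $L^2_{t,x}$. Likewise, the flux in (4.2) differs from $\varrho_\varepsilon u_\varepsilon\otimes u_\varepsilon$ by $o(1)$ in $L^1_{t,x}$.

By (3.1), (4.1) and (4.2), the time derivatives of $\rho_g$ and $\mathbb Pq_\varepsilon$ are bounded in $L^2H^{-3}$. Along a subsequence,
$$\rho_g\to\rho\ \text{ and }\ \mathbb Pq_\varepsilon\to q\ \text{ in }C([0,T];H^{-1}),\qquad u_\varepsilon\rightharpoonup u\ \text{ in }L^2H^1 .$$
Hence $\varrho_\varepsilon u_\varepsilon\rightharpoonup\varrho u$ and $q=\mathbb P(\varrho u)$. We use this last relation to define $u(t)$ for every $t$. Moreover,
$$\int_0^T\!\!\int\varrho_\varepsilon|u_\varepsilon|^2=\int_0^T\!\!\int\mathbb Pq_\varepsilon\cdot u_\varepsilon+o(1)\longrightarrow\int_0^T\!\!\int\varrho|u|^2 .$$
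Expanding $\int\!\!\int\varrho_\varepsilon|u_\varepsilon-u|^2$ and using $\varrho_\varepsilon\ge1$, we get $u_\varepsilon\to u$ in $L^2_{t,x}$.

Proposition 4 now lets us pass to the limit in (4.2), and the first equation of (4.1) passes to the limit as well. This gives (1.3). The initial data are $(\rho^0,u^*)$, because $\iint(1+\kappa_\varepsilon|v|)\,b(0)\le C\sqrt\varepsilon$.

For $\eta\in C_c^\infty(0,T)$, (4.1) gives
$$
\int\eta\iint|v-u_\varepsilon|^2g=\frac\varepsilon2\int\eta'\iint|v|^2g-\int\eta\int u_\varepsilon\cdot(j_g-\rho_gu_\varepsilon)\to0 .
$$
The integral without $\eta$ is bounded, so $\int_0^T\!\iint|v-u|\,g\to0$. Finally, $\rho_g(t)\rightharpoonup\rho(t)$ weakly-$*$ in $L^\infty$, uniformly in $t$, and the mass of $b$ tends to $0$. This proves (a).

### 4.2 The energy inequality

Let
$$\mathcal E=\frac12\int\varrho|u|^2,\qquad\mathcal D_\varepsilon(t)=\frac{\kappa_\varepsilon}\varepsilon\int_0^t\!\!\iint|v-u_\varepsilon|^2g .$$
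Expanding $\frac12\|u_\varepsilon-u\|_2^2+\frac{\kappa_\varepsilon}2\iint|v-u|^2g$ at time $t$ gives
$$
\tfrac12\|u_\varepsilon(t)-u(t)\|_2^2\le E_\varepsilon(t)-\int q_\varepsilon\cdot u+\frac12\int\varrho_\varepsilon|u|^2=E_\varepsilon(t)-\mathcal E(t)+o(1).
$$
By (1.2) and lower semicontinuity of $\int\|\nabla u\|_2^2$, both assertions of (b) follow from
$$
\limsup_{\varepsilon\to0}\big(E_\varepsilon(0)-\mathcal D_\varepsilon(t)\big)\le\mathcal E(0)\qquad(t>0). \tag{4.3}
$$
In case (iii), $u^*=u^0$ and $E_\varepsilon(0)\to\mathcal E(0)$, so (4.3) holds. In the other two cases we show that the initial layer dissipates the excess energy.

Let $\langle\cdot\rangle$ denote integration against the superposition measure of $g$, and let $(X_0,V_0)$ be the initial point of a path. For $s\in[0,S]$ put
$$U_\varepsilon(s)=u_\varepsilon(\varepsilon s),\qquad\mathcal U(s)=U_\varepsilon(s,X(\varepsilon s)),\qquad\mathcal L\mathcal U(s)=\mathcal U(s)-\int_0^se^{s'-s}\mathcal U(s')\,ds' .$$
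Solving the equation for $V$ gives, when $\varepsilon S\le t$,
$$
\mathcal D_\varepsilon(t)\ge\kappa_\varepsilon\int_0^S\big\langle|e^{-s}V_0-\mathcal L\mathcal U|^2\big\rangle\,ds. \tag{4.4}
$$
Here $\langle|\mathcal U(s)|^2\rangle\le C$. By uniform integrability, $\kappa_\varepsilon\iint|v|^2b(0)\to0$.

*Case (i).* The right side of (4.4) equals $(1-e^{-2S})\frac{\kappa_\varepsilon}2\iint|v|^2f^0_\varepsilon+o(1)$, and $u^*=u^0$. Letting $S\to\infty$ gives (4.3).

*Case (ii), with $\kappa>0$.* We have $\rho_g(0)\to\rho^0$ and $j_g(0)\to\rho^0A^0$ in $L^1$, for some $A^0\in L^2(\rho^0dx)$. The second convergence also holds in $L^2$, because $|j_g(0)|^2\le C\int|v|^2f^0_\varepsilon\,dv$ is equi-integrable.

Let $U$ be a weak-$*$ limit of $U_\varepsilon$ in $L^\infty(\mathbb R_+;L^2)$. We claim that
$$
\int_0^S\big\langle\Lambda\cdot(\mathcal U-U(s,X_0))\big\rangle\,ds\to0 \tag{4.5}
$$
whenever $\Lambda=\Lambda_1(s,X_0)+\Lambda_2(s)V_0$ with $\Lambda_1\in L^2$ and $\Lambda_2\in L^\infty$.

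Indeed, $\mathcal U-U_\varepsilon(s,X_0)$ is bounded in $L^2$. By (2.2) it is $O(\sqrt\varepsilon)$ in $L^1$, since $X-X_0$ is $O(\varepsilon)$ in $L^2$ and $\int_0^S\|\nabla U_\varepsilon\|_2^2\le C/\varepsilon$. As $|\Lambda|^2$ is uniformly integrable, we may replace $\mathcal U$ by $U_\varepsilon(s,X_0)$. What remains is
$$\int_0^S\!\!\int\big(\rho_g(0)\Lambda_1+\Lambda_2j_g(0)\big)\cdot(U_\varepsilon-U),$$
which tends to $0$ because the first factor converges strongly in $L^2$. This proves (4.5).

Define $A$ by $\partial_sA=U-A$ and $A(0)=A^0$, so that $A-U=e^{-s}A^0-\mathcal LU$. Expand the square in (4.4) around $\Lambda_0=e^{-s}V_0-\mathcal LU(s,X_0)$. The cross term vanishes in the limit, by (4.5) with $\Lambda=\mathcal L^*\Lambda_0$. Hence
$$
\mathcal D_\varepsilon(t)\ge\frac\kappa2(1-e^{-2S})\Big(\iint|v|^2f^0_\varepsilon-\int\rho^0|A^0|^2\Big)+\kappa\int_0^S\!\!\int\rho^0|A-U|^2-o(1). \tag{4.6}
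$$

By (4.5) again, $j_g(\varepsilon s)\rightharpoonup\rho^0A(s)$. Since $\mathbb Pq_\varepsilon(\varepsilon s)\to\mathbb Pq^0$ in $H^{-1}$, we get $U+\kappa\mathbb P(\rho^0A)=\mathbb Pq^0$. Thus
$$\partial_sU=\kappa\mathbb P\big(\rho^0(A-U)\big),\qquad\partial_sA=U-A,\qquad(U,A)(0)=(u^0,A^0).$$
This is the gradient flow of the bounded nonnegative quadratic form $\frac\kappa2\int\rho^0|A-U|^2$ on the Hilbert space $\mathbb PL^2\times L^2(\kappa\rho^0dx)$. By the spectral theorem, it converges to the orthogonal projection of $(u^0,A^0)$ onto $\{A=U\}$, which is $(u^*,u^*)$. Therefore
$$\kappa\int_0^\infty\!\!\int\rho^0|A-U|^2=\frac12\|u^0\|_2^2+\frac\kappa2\int\rho^0|A^0|^2-\mathcal E(0).$$
Letting $S\to\infty$ in (4.6) proves (4.3). ∎

## 5. Proof of Theorem 2

Put $a=\partial_tu+u\cdot\nabla u$, $W=u_\varepsilon-u$ and $y=v-u+\varepsilon a$. Define
$$\tilde{\mathcal H}=\frac12\|W\|_2^2+\frac{\kappa_\varepsilon}2\iint|y|^2f_\varepsilon .$$
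Then $\tilde{\mathcal H}+\varepsilon^2$ and $\mathcal H+\varepsilon^2$ are comparable. Along characteristics,
$$\dot y=(W-y)/\varepsilon+O(|y|+\varepsilon).$$
The field $u$ solves the Navier–Stokes equations with force $-\kappa\rho a$. The difference of the two forces is
$$F_{f_\varepsilon}+\kappa\rho a=\frac{\kappa_\varepsilon}\varepsilon\int(y-W)f_\varepsilon\,dv-(\kappa_\varepsilon\rho_{f_\varepsilon}-\kappa\rho)a .$$
Combine (1.2) with the fluid equation tested against $u$ and the Vlasov equation tested against $|y|^2-|v|^2$. This gives
$$
\begin{aligned}
\tilde{\mathcal H}(t)&+\int_0^t\|\nabla W\|_2^2+\frac{\kappa_\varepsilon}\varepsilon\int_0^t\!\!\iint|y-W|^2f_\varepsilon\\
&\le\tilde{\mathcal H}(0)+C\int_0^t(\tilde{\mathcal H}+\varepsilon^2)-\int_0^t\!\!\int(\kappa_\varepsilon\rho_{f_\varepsilon}-\kappa\rho)\,a\cdot W .
\end{aligned}\tag{5.1}
$$

For small $\varepsilon$, apply Proposition 3 to $u_\varepsilon$ with $\bar u=u$. The mass $m_b$ of $b$ then satisfies
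$$m_b\le C\varepsilon\int_0^T\|\nabla W\|_2^2. \tag{5.2}$$
Since $|W|\le|y|+|y-W|$, Young's inequality gives
$$\kappa_\varepsilon\int\rho_b\,|a\cdot W|\le Cm_b+\tilde{\mathcal H}+\frac{\kappa_\varepsilon}2\iint|y-W|^2f_\varepsilon .$$

The function $r=\kappa_\varepsilon\rho_g-\kappa\rho$ solves
$$\partial_tr+\operatorname{div}(ru)=-\operatorname{div}\Big(\kappa_\varepsilon\int(v-u)g\,dv\Big).$$
Since $\rho_g\le C$, the field in parentheses has squared $L^2$ norm at most $C(\tilde{\mathcal H}+\varepsilon^2)$. Also $\|\rho_b(0)\|_2^2\le C_0m_b$, and transport by $u$ is bounded on $H^{-1}$. Therefore
$$\|r(t)\|^2_{H^{-1}}\le C\Big(\|\kappa_\varepsilon\rho_{f_\varepsilon^0}-\kappa\rho(0)\|^2_{H^{-1}}+m_b+\int_0^t(\tilde{\mathcal H}+\varepsilon^2)\Big).$$
Finally,
$$\Big|\int r\,a\cdot W\Big|\le C\|r\|_{H^{-1}}^2+\tilde{\mathcal H}+\tfrac12\|\nabla W\|_2^2 .$$

Insert these bounds in (5.1). Gronwall's lemma gives the claimed estimate with an extra term $Cm_b$ on the right. By (5.2), this term is absorbed by the left side when $\varepsilon$ is small. ∎
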